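\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\chap}[1]{\bigskip\begin{center}\large\bf #1\end{center}}
\newcommand{\sect}[1]{\begin{center}\bf #1\end{center}}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\itshape}{\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\par}
\newcommand{\Fq}{{\bf F}_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\begin{document}

\begin{center}
{\Large\bf Convergence and Natural Boundary of\\[2pt] Non-Abelian Zeta Functions for Curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

In this paper, we determine where the global non-abelian zeta functions of curves converge and how far they can be continued. These functions were introduced by Weng [We1]. For a curve $\cC$ of genus $g\ge2$ over a number field $F$, the function $\zeta_{\cC,r,F}(s)$ is an Euler product whose factors count semi-stable bundles of rank $r$, together with their sections, on the reductions of $\cC$. Weng's theorem is that the product converges for $\re(s)\ge 1+g+(r^2-r)(g-1)$. He conjectured that it extends meromorphically to the whole plane and, once completed, satisfies a functional equation. We prove that, for every such curve and every $r\ge2$,
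\begin{itemize}
\item[(a)] the abscissa of absolute convergence of $\zeta_{\cC,r,F}(s)$ is exactly $2$;
\item[(b)] $\zeta_{\cC,r,F}(s)$ continues meromorphically to $\re(s)>1$;
\item[(c)] the line $\re(s)=1$ is its natural boundary.
\end{itemize}
So both conjectures fail for every curve of genus at least two, in every rank at least two. No unproved hypothesis is used. In particular, we do not need the continuation of the Hasse--Weil $L$-function of $\cC$.

For (a) and (b), we remove from each section its divisor of zeros. This expresses the local zeta function through the Artin zeta function and the probabilities $p_d$ that a bundle of degree $d$ with a nowhere vanishing section is semi-stable. Over $\Fq$ we show that $p_d=1+O(q^{-2})$, and this error is summable over the places of $F$.

For (c), we show that the local factors have zeros close to, but not on, the line $\re(s)=1$. The use of local zeros to produce a natural boundary goes back to Estermann [E] and was developed by Kurokawa [K]. That method needs zeros on the right of the line, while ours may lie on the left; for this difficulty see [dSW, Ch.~5] and [BS]. We therefore construct a function on the left of the line with the same boundary values almost everywhere. This is a pseudocontinuation in the sense of Shapiro, a device familiar for Borel series [RS].

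As far as we know, Weng's half-plane has not been improved before. It reappears in [We3] and [We4], and the continuation problem is posed again in these papers and in [We5, 5.2]. For elliptic curves, which are excluded in [We1] and here, Weng obtained convergence for $\re(s)>2$ in [We2]. The closest work on the local side is that of Mozgovoy and Reineke [MR], who count semi-stable bundles with a section by wall-crossing, extending Thaddeus [T]. Our counts use the same principle for extensions, but not their formulas. Later work on the Riemann hypothesis, such as [We6] and [WZ], concerns the \emph{pure} local zeta functions, in which only degrees divisible by $r$ are kept. Those are different functions, and we do not treat them.

\chap{Chapter 1. Local Non-Abelian Zeta Functions}

In this chapter, we factor the local zeta function and locate the zeros which govern the Euler product. Throughout, $C$ is a smooth, projective, geometrically connected curve of genus $g\ge2$ over $\Fq$, and $r\ge2$. Implied constants, and the meaning of ``$q$ large'', depend only on $g$ and the rank.

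\sect{1.1. Masses of Vector Bundles}

\para{1.1.1. Definitions.} Let $b_e$ be the number of effective divisors of degree $e$ on $C$. By Weil's theorem [W],
$$Z_C(t):=\sum_{e\ge0}b_et^e=\frac{P_C(t)}{(1-t)(1-qt)},\qquad P_C(t)=\prod_{i=1}^g(1-a_it+qt^2),$$
with $a_i$ real and $|a_i|\le2\sqrt q$. In particular $b_e\ll q^e$, and the class number $h=P_C(1)$ satisfies $h\asymp q^g$.

All bundles are defined over $\Fq$. By the uniqueness of the Harder--Narasimhan filtration, semi-stability may be tested on subbundles defined over $\Fq$. The \emph{mass} of a class of objects is the sum of $1/\#\Aut$ over their isomorphism classes. By Siegel's formula ([HN], [DR]), the mass of all bundles of rank $n$ and degree $d$ is independent of $d$ and equals
\begin{equation}\label{siegel}
M_n=\frac{h}{q-1}\,q^{(n^2-1)(g-1)}\prod_{k=2}^nZ_C(q^{-k})\ \asymp\ q^{n^2(g-1)}.
\end{equation}
Let $\beta_n(d)$ be the mass of the semi-stable ones. Twisting by a line bundle of degree one and dualizing give $\beta_n(d)=\beta_n(d+n)=\beta_n(-d)$.

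Following [We1, 1.2.1], set
$$\gamma_r(d):=\sum_V\frac{q^{h^0(C,V)}-1}{\#\Aut(V)},\qquad Z_{C,r}(t):=\sum_{d\ge0}\gamma_r(d)t^d,$$
where $V$ runs over the isomorphism classes of semi-stable bundles of rank $r$ and degree $d$. By Riemann--Roch and the vanishing of $H^1$,
\begin{equation}\label{large}
\gamma_r(d)=\big(q^{d-r(g-1)}-1\big)\beta_r(d)\qquad\text{for } d>r(2g-2).
\end{equation}
Hence, as in [We1, 1.2.2],
$$Z_{C,r}(t)=\frac{P_{C,r}(t)}{(1-t^r)(1-q^rt^r)}$$
with $P_{C,r}$ a polynomial of degree at most $2rg$ and $P_{C,r}(0)=\gamma_r(0)>0$. We put $\widetilde P_{C,r}:=P_{C,r}/\gamma_r(0)$.

\para{1.1.2. Extensions.} We use two standard counting rules.

First, the mass of bundles with an additional structure, such as a section or a subbundle, is obtained by weighting each bundle with the number of its structures. For example, $\gamma_r(d)$ is the mass of pairs $(V,\sigma)$ with $V$ semi-stable and $\sigma$ a non-zero section. Here isomorphisms of pairs preserve the section.

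Secondly, let $\mathcal A$ and $\mathcal B$ be coherent sheaves of ranks $n_1,n_2$ and degrees $d_1,d_2$. The extensions $0\to\mathcal A\to\mathcal E\to\mathcal B\to0$, with isomorphisms which are the identity on $\mathcal A$ and $\mathcal B$, have mass
\begin{equation}\label{ext}
\frac{\#\operatorname{Ext}^1(\mathcal B,\mathcal A)}{\#\operatorname{Hom}(\mathcal B,\mathcal A)}=q^{\,n_1n_2(g-1)-(n_2d_1-n_1d_2)},
\end{equation}
by Riemann--Roch. If $\mathcal A$ and $\mathcal B$ are allowed to vary, one multiplies by their masses.

A bundle of rank $n$ and degree $d$ which is not semi-stable is an extension of two bundles with $\delta:=n_2d_1-n_1d_2=nd_1-n_1d>0$. Therefore
\begin{equation}\label{unstable}
1-\frac{\beta_n(d)}{M_n}\le\sum_{k=1}^{n-1}R_k\sum_{\substack{\delta>0\\ \delta\equiv-kd\ ({\rm mod}\ n)}}q^{-\delta},
\qquad R_k:=\frac{M_kM_{n-k}}{M_n}\,q^{k(n-k)(g-1)}.
\end{equation}
Note that $R_k=R_{n-k}$, and that $R_k\asymp q^{-k(n-k)(g-1)}$ by \eqref{siegel}.

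\para{1.1.3. Harder--Narasimhan Numbers for Large $q$.} Part (b) of the next lemma is the source of the natural boundary.

\begin{stmt}{Lemma} Let $n\ge2$. Then

\noindent (a) $1-\beta_n(d)/M_n\ll q^{-(n-1)(g-1)-1}\le q^{-2}$ for all $d$;

\noindent (b) $\beta_n(0)>\beta_n(1)$ for $q$ large.
\end{stmt}

\pf Part (a) follows from \eqref{unstable}, since $k(n-k)\ge n-1$ and $\delta\ge1$. When $d=0$ we have $\delta\ge n$, so
$$1-\beta_n(0)/M_n\ll q^{-(n-1)(g-1)-n}.$$
When $d=1$, consider the bundles having a semi-stable subbundle of rank $n-1$ and degree $1$. This subbundle is unique, as it gives the Harder--Narasimhan filtration. So by \eqref{ext} these bundles have mass $\beta_{n-1}(1)M_1q^{(n-1)(g-1)-1}$. For $q$ large we have $\beta_{n-1}(1)\ge M_{n-1}/2$, by (a) if $n\ge3$ and trivially if $n=2$. Thus
$$1-\beta_n(1)/M_n\gg q^{-(n-1)(g-1)-1}.$$
Comparing the two estimates gives (b). \eop

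\para{1.1.4. Harder--Narasimhan Numbers for All $q$.} The following bound will ensure that the places of small norm cause no poles in $\re(s)\ge2$.

\begin{stmt}{Lemma} For all $q$ and all $n\ge1$, we have $\beta_n(0)/M_n>q/(q^2-1)$.
\end{stmt}

\pf We may assume $n\ge2$. Put $\Delta:=1-\beta_n(0)/M_n$. By \eqref{unstable},
$$\Delta\le\frac{R_1+\dots+R_{n-1}}{q^n-1}.$$
Set $\kappa_1:=q-1$, $\kappa_k:=(q^k-1)(1-q^{1-k})$ for $k\ge2$, and
$$\xi_k:=\frac1{\kappa_k}\prod_{i=1}^g(q^k-a_i+q^{1-k}),\qquad c_k:=\frac{q^k(1+q^{1/2-k})^4}{\kappa_k}.$$
Then \eqref{siegel} reads $M_n=q^{(g-1)n(n-1)/2}\xi_1\cdots\xi_n$.

For $1\le j<k$ and $|a|\le2\sqrt q$, the ratio $(q^j-a+q^{1-j})/(q^k-a+q^{1-k})$ lies in $(0,1)$ and is largest at $a=-2\sqrt q$. As $g\ge2$, this gives $\xi_j/\xi_k\le q^{j-k}c_j/c_k$. Hence
$$R_k=\prod_{j=1}^k\frac{\xi_j}{\xi_{n-k+j}}\le q^{-k(n-k)}\prod_{j=1}^k\frac{c_j}{c_{n-k+j}}.$$
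The numbers $c_k$ exceed $1$. They decrease with $q$, and with $k$ for $k\ge2$.

Suppose $q\ge3$. Then $c_1<10$ and $c_k<4$ for $k\ge2$. So for $k\le n/2$ we get $R_k\le10\cdot4^{k-1}3^{-k^2}\le10/3$, and
$$\Delta\le\frac{10}3\cdot\frac{n-1}{3^n-1}\le\frac5{12}.$$
This suffices, as $q/(q^2-1)\le3/8$.

Suppose $q=2$. We must show $\Delta<1/3$. Here
$$c_1<17,\qquad 8.9<c_2<9,\qquad 2.9<c_3<3,\qquad c_4>1.7.$$
If $n=2$, then $R_1<1$ and $\Delta<1/3$. If $n=4$, then $R_1=R_3<5/4$ and $R_2<2$, so $\Delta<3/10$. If $n\ge5$, then $R_1<17/16$, and $R_k<153\cdot3^{k-2}8^{-k}<5/2$ for $2\le k\le n/2$. So $\Delta<\frac52(n-1)/(2^n-1)\le10/31$.

For $n=3$ we use Zagier's solution of the Harder--Narasimhan recursion [Z, Thm.~2], which in this case states that
$$\beta_3(0)=M_3-\frac{2q^{2(g-1)}M_1M_2}{q^3-1}+\frac{q^{3(g-1)}M_1^3}{(q^2-1)^2}.$$
With $x:=\xi_1/\xi_2<1$ and $y:=\xi_2/\xi_3<1.6$, it gives
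$$\Delta=yx\Big(\frac27-\frac x9\Big)<1.6\cdot\frac{11}{63}<\frac13,$$
because $x(2/7-x/9)$ increases on $[0,1]$. \eop

\sect{1.2. Factorization of Local Zeta Functions}

\para{1.2.1. Nowhere Vanishing Sections.} Let $n\ge2$. A bundle $V$ of rank $n$ and degree $d$ with a nowhere vanishing section is the same thing as an extension
$$0\to\cO_C\to V\to W\to0,$$
where $W$ is a bundle of rank $n-1$ and degree $d$. By \eqref{ext}, each $W$ contributes $q^{d+(n-1)(g-1)}/\#\Aut(W)$. So such pairs have total mass
$$T_n(d)=q^{d+(n-1)(g-1)}M_{n-1}\ \asymp\ q^{d+n(n-1)(g-1)}.$$
For $d\ge0$, define $p_d\in[0,1]$ by letting $p_dT_r(d)$ be the mass of those pairs of rank $r$ for which $V$ is semi-stable.

\begin{stmt}{Proposition} We have $p_0=\beta_{r-1}(0)/M_{r-1}$, and
$$Z_{C,r}(t)=q^{(r-1)(g-1)}M_{r-1}\cdot Z_C(t^r)\cdot\sum_{d\ge0}p_d\,(qt)^d.$$
\end{stmt}

\pf In degree $0$, the bundle $V$ above is semi-stable if and only if $W$ is. This gives $p_0$.

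A non-zero section $\sigma$ of $V$, with divisor of zeros $D$, is a nowhere vanishing section of $V(-D)$. Thus pairs $(V,\sigma)$ correspond, with their automorphism groups, to effective divisors $D$ together with pairs $(V',\sigma')$ in which $\sigma'$ vanishes nowhere. Here $\deg V=\deg V'+r\deg D$, and $V$ is semi-stable if and only if $V'$ is. In that case $\deg V'\ge0$. Hence
$$Z_{C,r}(t)=Z_C(t^r)\sum_{d\ge0}p_dT_r(d)t^d,$$
which is the assertion. \eop

\medskip\noindent{\it Remark.} This is the analogue of the classical passage from all vectors of a lattice to its primitive vectors. At $t=0$ it gives the known identity $\gamma_r(0)=q^{(r-1)(g-1)}\beta_{r-1}(0)$, Weng's ``counting miracle'', for which see [MR].

\medskip
The same correspondence bounds the mass $A_n(d)$ of \emph{all} pairs of rank $n$ and degree $d$ with a non-zero section. We have $A_1(d)=b_d$, which is $0$ for $d<0$. For $n\ge2$ we have $A_n(d)=\sum_eb_eT_n(d-ne)=T_n(d)Z_C(q^{-n})$. So for all $n\ge1$ and $d\in{\bf Z}$,
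\begin{equation}\label{allpairs}
A_n(d)\ll q^{d+n(n-1)(g-1)}.
\end{equation}

\para{1.2.2. Asymptotic Behavior of $p_d$.}

\begin{stmt}{Proposition} Uniformly in $d\ge0$, we have $p_d=1+O(q^{-2})$.
\end{stmt}

\pf Consider the pairs $(V,\sigma)$ of rank $r$ and degree $d$ in which $\sigma$ vanishes nowhere and $V$ is not semi-stable. We must show that their mass is $O(q^{-2}T_r(d))$. Put $W:=V/\sigma\cO_C$.

The pairs for which $W$ is not semi-stable have mass at most $(1-\beta_{r-1}(d)/M_{r-1})T_r(d)$. This is $0$ if $r=2$, and $O(q^{-2}T_r(d))$ by Lemma 1.1.3 if $r\ge3$.

Now let $W$ be semi-stable. Choose a subbundle $V_1\subset V$ with slope $\mu(V_1)>\mu(V)$, and put $V_2:=V/V_1$. Let $r_i$ and $d_i$ be the rank and degree of $V_i$. Then $d_1>0$ and $\delta:=r_2d_1-r_1d_2\ge1$.

We claim that the image $\sigma_2$ of $\sigma$ in $V_2$ is non-zero. Otherwise $V_1/\sigma\cO_C$ is a subbundle of $W$ with quotient $V_2$. It has degree $d_1>0$, so it is non-zero, and its slope is
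$$d_1/(r_1-1)>\mu(V_1)>\mu(V_2).$$
This contradicts the semi-stability of $W$.

It therefore suffices to bound the mass of all triples $(V,V_1,\sigma)$ with $\delta\ge1$ and $\sigma_2\ne0$. Fix $V_1$ and $(V_2,\sigma_2)$. To give an extension of $V_2$ by $V_1$ with a lift $\sigma$ of $\sigma_2$ is equivalent to giving an extension of the coherent sheaf $V_2/\sigma_2\cO_C$ by $V_1$. Indeed, in one direction we divide by $\sigma\cO_C$, and in the other we pull back along $V_2\to V_2/\sigma_2\cO_C$. This sheaf has rank $r_2-1$ and degree $d_2$. So by \eqref{ext}, the triples with given $r_1$ and $d_1$ have mass
\begin{equation}\label{triples}
M_{r_1}\,A_{r_2}(d_2)\,q^{\,r_1(r_2-1)(g-1)+d_1-\delta}.
\end{equation}
By \eqref{siegel} and \eqref{allpairs}, this is
$$\ll q^{\,d-\delta+(r^2-r-r_1r_2)(g-1)}\ll T_r(d)\,q^{-r_1r_2(g-1)-\delta}.$$
The numbers $r_1$ and $\delta$ determine $d_1$. Summing over $1\le r_1<r$ and $\delta\ge1$, and using $r_1r_2(g-1)\ge1$, we get $O(q^{-2}T_r(d))$. \eop

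\sect{1.3. Zeros of Local Zeta Functions}

\para{1.3.1. A Zero-Free Disc.} From now on $u:=qt$. Put
$$\Phi(u):=1+u+\dots+u^{r-1},\qquad Q(u):=\widetilde P_{C,r}(u/q),\qquad H(u):=(1-u)\sum_{d\ge0}\frac{p_d}{p_0}u^d.$$
The letter $\omega$ will denote a root of $\Phi$, that is, an $r$-th root of unity other than $1$. The series $H$ converges for $|u|<1$, and Proposition 1.2.1 says that
\begin{equation}\label{fact}
Q(u)=\frac{P_C(t^r)}{1-qt^r}\cdot\Phi(u)\cdot H(u).
\end{equation}
In particular, $H$ is a rational function.

\begin{stmt}{Proposition} For every $q$, neither $H$ nor $Q$ vanishes in the disc $|u|\le1/q$. Thus all reciprocal roots of $P_{C,r}$ have absolute value less than $q^2$.
\end{stmt}

\pf Write
$$\sum_{d\ge0}p_du^d=p_0+\frac12\cdot\frac u{1-u}+\sum_{d\ge1}\Big(p_d-\frac12\Big)u^d.$$
Let $|u|=\rho\le1/q$. Then $\re\frac u{1-u}\ge-\frac\rho{1+\rho}$, and $|p_d-\frac12|\le\frac12$. So the real part of the series is at least
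$$p_0-\frac{\rho}{2(1+\rho)}-\frac{\rho}{2(1-\rho)}=p_0-\frac{\rho}{1-\rho^2}\ge p_0-\frac q{q^2-1}.$$
This is positive by Lemma 1.1.4. The other factors in \eqref{fact} have no zeros or poles in the disc. \eop

\para{1.3.2. The Local Factor for Large $q$.} Put $\eta:=1/(4rg+2r)$.

\begin{stmt}{Proposition} Let $q$ be large. Then

\noindent (a) $|H(u)-1|\ll q^{-3/2}/|\Phi(u)|$ for $|u|\le q^\eta$;

\noindent (b) $Q(u)=\Phi(u)+O(q^{-1})$ for $|u|\le2$;

\noindent (c) $Q$ has exactly $r-1$ zeros in $|u|\le2$, one of the form $\omega+O(q^{-1})$ for each $\omega$. In particular, the largest absolute value of a reciprocal root of $P_{C,r}$ is $q+O(1)$.
\end{stmt}

\pf By Proposition 1.2.2, the coefficients of
$$H(u)-1=\sum_{d\ge1}\frac{p_d-p_{d-1}}{p_0}\,u^d$$
are $O(q^{-2})$. By \eqref{fact},
$$N(u):=(1-qt^r)Q(u)-P_C(t^r)\Phi(u)=P_C(t^r)\Phi(u)\big(H(u)-1\big).$$
The first expression shows that $N$ is a polynomial in $u$ of degree at most $2rg+r=1/(2\eta)$. The second shows that its coefficients are $O(q^{-2})$, since $P_C(q^{-r}u^r)$ has bounded coefficients.

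For $|u|\le q^\eta$ we thus have $N(u)\ll q^{-3/2}$. Also $|t^r|\le1/q$ there, so $P_C(t^r)=1+O(q^{-1/2})$. This proves (a).

For $|u|\le2$, each of $qt^r$, $P_C(t^r)-1$ and $N(u)$ is $O(q^{-1})$. This proves (b). Finally, (c) follows from (b) by Rouch\'e's theorem, as the roots of $\Phi$ are simple. \eop

\para{1.3.3. A Zero off the Unit Circle.}

\begin{stmt}{Proposition} For $q$ large, $H$ has a zero $u_0$ with $1/2<|u_0|<2$ and $|u_0|\ne1$.
\end{stmt}

\pf Put $B(u):=\sum_{d=0}^{r-1}\beta_r(d)u^d$. By \eqref{large} and the periodicity of $\beta_r$, the function
$$Z_{C,r}(u/q)-q^{-r(g-1)}\frac{B(u)}{1-u^r}$$
is holomorphic for $|u|<q$. Multiplying by $(1-t^r)(1-u^r)/\gamma_r(0)$ and letting $u\to\omega$, we find
$$Q(\omega)=\frac{(1-q^{-r})\,q^{-r(g-1)}}{\gamma_r(0)}\,B(\omega).$$
This number is real, because $\beta_r(d)=\beta_r(-d)$.

If $B$ vanished at every $\omega$, it would be a constant multiple of $\Phi$, contrary to Lemma 1.1.3(b). So we may choose $\omega$ such that $\varepsilon:=Q(\omega)$ is real and non-zero. By Proposition 1.3.2, $\varepsilon=O(q^{-1})$ and $Q$ has a zero $u_0=\omega+O(q^{-1})$.

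By Cauchy's estimate, $Q'=\Phi'(\omega)+O(q^{-1})$ on the segment from $\omega$ to $u_0$. Hence
$$-\varepsilon=(u_0-\omega)\big(\Phi'(\omega)+O(q^{-1})\big).$$
Since $\omega\Phi'(\omega)=-r/(1-\omega)$, this gives $u_0/\omega=1+\varepsilon\big((1-\omega)/r+O(q^{-1})\big)$. As $\varepsilon$ is real,
\begin{equation}\label{modulus}
|u_0|=1+\varepsilon\Big(\frac{1-\re\omega}{r}+O(q^{-1})\Big).
\end{equation}
Now $\re\omega<1$, so $|u_0|\neq1$ for $q$ large. Then $\Phi(u_0)\ne0$. The first factor in \eqref{fact} is $1+O(q^{-1})$ at $u_0$, so $H(u_0)=0$. \eop

\chap{Chapter 2. Global Non-Abelian Zeta Functions}

In this chapter, we prove the main theorem. Convergence and continuation follow from the factorization \eqref{fact}. The natural boundary comes from the zeros found in 1.3.3, together with a uniqueness theorem for boundary values.

\sect{2.1. Convergence and Continuation}

\para{2.1.1. Definition.} Let $\cC$ be a smooth, projective, geometrically connected curve of genus $g\ge2$ over a number field $F$. Below, $v$ runs over the finite places of good reduction, $q_v$ is the norm of $v$, and $\cC_v$ is the reduction. Weng's global zeta function [We1, 2.2.1] is
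$$\zeta_{\cC,r,F}(s):=\prod_v\frac1{\widetilde P_{\cC_v,r}(q_v^{-s})}.$$
Let $Q_v$ and $H_v$ be the functions of 1.3.1 for the curve $\cC_v$, and put
$$\zeta^*(s):=\prod_v\frac1{1-q_v^{-s}},\qquad L^*(s):=\prod_v\frac1{P_{\cC_v}(q_v^{-s})},\qquad \mathcal H(s):=\prod_vH_v(q_v^{1-s}).$$
The function $\zeta^*$ is the Dedekind zeta function of $F$ with finitely many factors removed, so it is meromorphic in the plane. The Hasse--Weil product $L^*$ is holomorphic and non-zero for $\re(s)>3/2$, and we use it only there.

\para{2.1.2. Main Theorem.}

\begin{stmt}{Theorem} Let $\cC$ be as above, and let $r\ge2$.

\noindent (a) The Euler product $\zeta_{\cC,r,F}(s)$ and its Dirichlet series converge absolutely for $\re(s)>2$, to a holomorphic function without zeros. The product diverges at every real $s$ with $1<s\le2$.

\noindent (b) The product $\mathcal H(s)$ converges absolutely for $\re(s)>1$ to a holomorphic function, and
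\begin{equation}\label{global}
\zeta_{\cC,r,F}(s)=\frac{\zeta^*(rs-r)}{\zeta^*(s-1)}\cdot\frac{L^*(rs)}{\zeta^*(rs-1)}\cdot\frac1{\mathcal H(s)}.
\end{equation}
This continues $\zeta_{\cC,r,F}(s)$ meromorphically to $\re(s)>1$, with a simple zero at $s=2$.

\noindent (c) The function $\zeta_{\cC,r,F}(s)$ has no meromorphic continuation across any point of the line $\re(s)=1$.
\end{stmt}

Fix $q_0=q_0(g,r)$ such that $q_0^\eta\ge2$ and Propositions 1.3.2 and 1.3.3 hold for $q\ge q_0$. Recall that, for real $x$, the sum $\sum_vq_v^{-x}$ converges exactly when $x>1$.

\medskip\noindent{\it Proof of (a).} Write $\widetilde P_{\cC_v,r}(t)=\prod_i(1-\lambda_{v,i}t)$, with at most $2rg$ factors. By Proposition 1.3.1, $|\lambda_{v,i}|<q_v^2$ for all $v$. By Proposition 1.3.2(c), $|\lambda_{v,i}|\ll q_v$. So
$$\prod_v\prod_i\big(1-|\lambda_{v,i}|\,q_v^{-x}\big)^{-1}<\infty\qquad\text{for }x>2,$$
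and each factor is a convergent geometric series. This proves the first assertion.

For real $s>1$, Proposition 1.3.2(b) and $Q_v(0)=1$ give
$$Q_v(q_v^{1-s})=1+(1+o(1))\,q_v^{1-s}\qquad(q_v\to\infty).$$
So the product diverges when $s\le2$. \eop

\medskip\noindent{\it Proof of (b).} Each $H_v$ is holomorphic in the unit disc. Moreover,
\begin{equation}\label{philow}
|\Phi(u)|\ge\big|\,|u|-1\,\big|^{r-1}.
\end{equation}
So Proposition 1.3.2(a) gives $H_v(q_v^{1-s})=1+O(q_v^{-3/2})$ for $q_v\ge q_0$, uniformly on compact subsets of $\re(s)>1$. Hence $\mathcal H$ is holomorphic there, and vanishes only where one of its factors does. By Proposition 1.3.1, it has no zeros in $\re(s)\ge2$.

Taking the product of \eqref{fact} over all $v$ gives \eqref{global} for $\re(s)>2$. The factor $L^*(rs)$ is holomorphic and non-zero for $\re(s)>3/4$, so the right side is meromorphic for $\re(s)>1$. At $s=2$ the function $\zeta^*(s-1)$ has a simple pole, while all the other factors are finite and non-zero. \eop

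\sect{2.2. The Natural Boundary}

\para{2.2.1. The Two Sides of the Line.} Put $z:=s-1$ and consider
$$G(z):=\prod_{q_v\ge q_0}H_v(q_v^{-z}).$$
By Proposition 1.3.2(a) and \eqref{philow}, this product converges absolutely and locally uniformly on each of the regions
$$\Omega_+:=\{\re z>0\},\qquad \Omega_-:=\{-\eta<\re z<0\}.$$
It defines holomorphic functions $G_+$ on $\Omega_+$ and $G_-$ on $\Omega_-$.

\begin{stmt}{Lemma} For almost every real $y$, the functions $G_+$ and $G_-$ have the same finite non-tangential limit at $iy$.
\end{stmt}

\pf By partial fractions, $1/|\Phi(u)|\ll\sum_\omega1/|u-\omega|$. So for $\re z>-\eta$ and $q_v\ge q_0$,
\begin{equation}\label{termwise}
|H_v(q_v^{-z})-1|\ll\sum_\omega\frac{q_v^{-3/2}}{|q_v^{-z}-\omega|}.
\end{equation}

We first show that
$$S(y):=\sum_v\sum_\omega\frac{q_v^{-3/2}}{|q_v^{-iy}-\omega|}$$
is finite for almost all $y$. The function $y\mapsto|q^{-iy}-\omega|^{-3/4}$ has period $2\pi/\log q$, and its mean value is finite and independent of $q$ and $\omega$. So its integral over an interval $I$ of length one is bounded uniformly in $q\ge2$. Since $x\mapsto x^{3/4}$ is subadditive,
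$$\int_IS(y)^{3/4}\,dy\ll\sum_vq_v^{-9/8}<\infty.$$

Now fix $y$ with $S(y)<\infty$. For $K\ge1$, consider the double cone
$$\Gamma:=\{iy+w:\ |w|\le K|\re w|,\ |\re w|<\eta\},$$
which contains its vertex $iy$. We claim that
\begin{equation}\label{cone}
|q^{-iy}-\omega|\le(1+4K)\,|q^{-z}-\omega|\qquad(z\in\Gamma,\ q\ge2).
\end{equation}
Write $z=iy+w$ and $\tau:=w\log q$, so that $q^{-z}=q^{-iy}e^{-\tau}$. Then
$$|q^{-z}-\omega|\ge|e^{-\re\tau}-1|\ge\tfrac12\min(1,|\re\tau|)\ge\frac{\min(1,|\tau|)}{2K}.$$
If $|\tau|\ge1$, then \eqref{cone} follows from $|q^{-iy}-\omega|\le2$. If $|\tau|\le1$, it follows from $|q^{-iy}-q^{-z}|\le2|\tau|$ and the triangle inequality.

By \eqref{termwise} and \eqref{cone}, each factor of $G$ is continuous on $\Gamma$, and
$$\sum_{q_v\ge q_0}\ \sup_{z\in\Gamma}|H_v(q_v^{-z})-1|\ll(1+4K)\,S(y)<\infty.$$
So the product converges uniformly on $\Gamma$ to a continuous function. Thus $G_+$ and $G_-$ both tend, within $\Gamma$, to the value of the product at $iy$. As $K$ is arbitrary, the lemma follows. \eop

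\para{2.2.2. Proof of Theorem 2.1.2(c).} We use the following classical result.

\begin{stmt}{Luzin--Privalov Theorem} {\rm([LP])} Let $f$ be meromorphic in a domain bounded by a rectifiable Jordan curve. If $f$ has non-tangential limit $0$ on a subset of the boundary of positive length, then $f$ vanishes identically.
\end{stmt}

By \eqref{global}, we have $\zeta_{\cC,r,F}(s)=E(s)/G_+(s-1)$, where $E$ is meromorphic and not identically zero in $\re(s)>3/4$. Suppose that $\zeta_{\cC,r,F}$ continues meromorphically across the point $1+iy_0$. Then there are an open disc $U$, with center $iy_0$ and radius less than $\eta$, and a meromorphic function $f$ on $U$ with $f=G_+$ on $U\cap\Omega_+$.

The function $f$ is continuous at all but countably many points of the vertical diameter of $U$. So by Lemma 2.2.1, the function $f-G_-$, which is meromorphic in the half-disc $U\cap\Omega_-$, has non-tangential limit $0$ at almost every point of that diameter. By the Luzin--Privalov theorem,
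$$f=G_-\qquad\text{on }U\cap\Omega_-.$$
Thus $f$ is given by the product $G$ at every point of $U$ off the imaginary axis.

For $q_v\ge q_0$, let $u_v$ be the zero of $H_v$ given by Proposition 1.3.3. The solutions of $q_v^{-z}=u_v$ satisfy
$$0<|\re z|<\frac{\log2}{\log q_v},$$
and their imaginary parts form an arithmetic progression with difference $2\pi/\log q_v$. So we can choose solutions $z_v$, all off the imaginary axis, with $z_v\to iy_0$ as $q_v\to\infty$. Then $f(z_v)=0$ for all large $q_v$.

The zeros of $f$ therefore accumulate at the center of $U$, and $f$ vanishes identically. Hence so does $G_+$. This is impossible, since $G_+$ has no zeros in $\re z\ge1$ by Proposition 1.3.1. \eop

\para{2.2.3. Weng's Conjectures.} The conjecture in [We1, 2.2.2] is that $\zeta_{\cC,r,F}(s)$ is meromorphic in the whole plane. In [We1, 2.2.3] the function is completed by Gamma factors and by finitely many Euler factors at the bad places. The completed function is conjectured to be holomorphic and to be invariant, up to sign, under $s\mapsto1+\frac1r-s$. The added factors are meromorphic in the plane and not identically zero, so they cannot remove a natural boundary. Theorem 2.1.2 therefore gives the following.

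\begin{stmt}{Corollary} For every curve of genus at least two over a number field, and every $r\ge2$, both conjectures are false. This remains so for any choice of finitely many Gamma factors and rational Euler factors, and after any finite extension of the base field.
\end{stmt}

For $r=1$ the continuation problem is that of Hasse and Weil, about which our results say nothing.

\chap{Chapter 3. Rank Two}

In this chapter, we write down the local factor in rank two. It illustrates Chapter 1, and shows why the left side of the line was needed in Chapter 2.

\sect{3.1. An Explicit Local Factor}

\para{3.1.1. The Formula.} The following count is essentially that of Thaddeus [T]; see also [MR].

\begin{stmt}{Proposition} For a curve $C$ over $\Fq$ as in Chapter 1,
$$\gamma_2(d)=\frac h{q-1}\Big(\sum_{e\le d/2}b_e\,q^{d-2e+g-1}-\sum_{e<d/2}b_e\,q^e\Big),$$
and hence
$$\widetilde P_{C,2}(t)=\frac{(1+qt)P_C(t^2)-q^{1-g}\,t(1+t)P_C(qt^2)}{1-qt^2}.$$
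\end{stmt}

\pf The pairs $(V,\sigma)$ of degree $d$ whose divisor of zeros has degree at most $d/2$ have mass $\sum_{e\le d/2}b_eT_2(d-2e)$. They include all pairs with $V$ semi-stable. The remaining ones are exactly the pairs in which $V$ has a line subbundle $V_1$ of degree greater than $d/2$, necessarily unique, which does not contain $\sigma$. By \eqref{triples}, those with $\deg(V/V_1)=e<d/2$ have mass $M_1b_eq^e$. This gives the first formula. Summing over $d$, we obtain
$$Z_{C,2}(t)=\frac h{q-1}\Big(\frac{q^{g-1}Z_C(t^2)}{1-qt}-\frac{t\,Z_C(qt^2)}{1-t}\Big),$$
and the second formula follows. \eop

\medskip\noindent{\it Remark.} For $g=2$ we get $\gamma_2(0)=qh/(q-1)$ and $\gamma_2(1)=(q+1)h$, as in [We1, 3.1.2--3.1.3]. We also get $\gamma_2(2)=h(q^3+qb_1-1)/(q-1)$, which differs from [We1, 3.1.4]. The count there leaves out the non-split extensions of $\cO_C(P)$ by $\cO_C(A+B-P)$, where $A+B$ is not canonical and $P\ne A,B$. These do have a section, since $H^1(C,\cO_C(A+B-P))=0$. For distinct rational points $A,B$, restoring these $b_1-2$ bundles gives $(q^3+qb_1-1)/(q-1)$ for the determinant $\cO_C(A+B)$.

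\para{3.1.2. Position of the Zero.} By the proposition, $Q(-1)=q^{-g}P_C(1/q)>0$. So by \eqref{modulus}, for $q$ large the only zero of $Q$ in $|u|\le2$ lies outside the unit circle. In rank two, then, the local factors at places of large norm have no zeros in $\re(s)\ge1$. The zeros used in 2.2.2 all approach the natural boundary from the left.

\bigskip
\begin{center}\bf REFERENCES\end{center}
\begin{itemize}
\item[{[BS]}] G. Bhowmik \& J.-C. Schlage-Puchta, Natural boundaries of Dirichlet series, Funct. Approx. Comment. Math. {\bf 37}, 17--29 (2007)
\item[{[DR]}] U.V. Desale \& S. Ramanan, Poincar\'e polynomials of the variety of stable bundles, Math. Ann. {\bf 216}, 233--244 (1975)
\item[{[dSW]}] M. du Sautoy \& L. Woodward, {\it Zeta Functions of Groups and Rings}, Lecture Notes in Math. {\bf 1925}, Springer (2008)
\item[{[E]}] T. Estermann, On certain functions represented by Dirichlet series, Proc. London Math. Soc. (2) {\bf 27}, 435--448 (1928)
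\item[{[HN]}] G. Harder \& M.S. Narasimhan, On the cohomology groups of moduli spaces of vector bundles on curves, Math. Ann. {\bf 212}, 215--248 (1975)
\item[{[K]}] N. Kurokawa, On the meromorphy of Euler products I, II, Proc. London Math. Soc. (3) {\bf 53}, 1--47, 209--236 (1986)
\item[{[LP]}] N. Lusin \& J. Priwaloff, Sur l'unicit\'e et la multiplicit\'e des fonctions analytiques, Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 42}, 143--191 (1925)
\item[{[MR]}] S. Mozgovoy \& M. Reineke, Moduli spaces of stable pairs and non-abelian zeta functions of curves via wall-crossing, J. \'Ec. polytech. Math. {\bf 1}, 117--146 (2014), arXiv:1310.4991
\item[{[RS]}] W.T. Ross \& H.S. Shapiro, {\it Generalized Analytic Continuation}, University Lecture Series {\bf 25}, Amer. Math. Soc. (2002)
\item[{[T]}] M. Thaddeus, Stable pairs, linear systems and the Verlinde formula, Invent. Math. {\bf 117}, 317--353 (1994)
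\item[{[W]}] A. Weil, {\it Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent}, Hermann, Paris (1948)
\item[{[We1]}] L. Weng, Constructions of non-abelian zeta functions for curves, arXiv:math/0102064
\item[{[We2]}] L. Weng, Refined Brill--Noether locus and non-abelian zeta functions for elliptic curves, arXiv:math/0101183
\item[{[We3]}] L. Weng, A program for geometric arithmetic, arXiv:math/0111241
\item[{[We4]}] L. Weng, Non-abelian zeta functions for function fields, Amer. J. Math. {\bf 127}, 973--1017 (2005), arXiv:math/0412007
\item[{[We5]}] L. Weng, Stability and arithmetic, arXiv:0904.1337
\item[{[We6]}] L. Weng, Zeta functions for function fields, arXiv:1202.3183
\item[{[WZ]}] L. Weng \& D. Zagier, Higher-rank zeta functions for elliptic curves, Proc. Natl. Acad. Sci. USA {\bf 117}, 4546--4558 (2020)
\item[{[Z]}] D. Zagier, Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula, in {\it Proceedings of the Hirzebruch 65 Conference on Algebraic Geometry}, 445--462 (1996)
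\end{itemize}

\end{document}
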